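\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\clip}{clip}

\title{Near-Optimal Private Learning of Two-Layer ReLU Networks\\ and Polytopes under No Distributional Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many examples are needed to learn a classifier built from $k$ linear units in dimension $d$ under approximate differential privacy. The examples lie on a grid of side $L$, and neither a margin nor a particular distribution is assumed. For ReLU networks with one hidden layer, polytopes with $k$ facets and $k$-class linear classifiers, we show that $\widetilde O(kd\log\log L)$ examples suffice. This is the number of parameters, and it is optimal up to polylogarithmic factors and the factor $\log\log L$. Earlier bounds were at least quadratic in $d$, and those with sublogarithmic dependence on $L$ were superlinear in $k$ as well. The learner samples from a scale-invariant density that is stable on ``typical'' inputs and is defined everywhere by an infimum, which resembles the one in the Lipschitz Extension Lemma. It is not computationally efficient.
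\end{abstract}
\tableofcontents

\section{Introduction}

Classifiers are often trained on personal records and then published. Differential privacy \cite{DMNS06} limits what the published model reveals about any one record, and it is natural to ask how much extra data this protection costs. Without privacy, the sample complexity of a shallow network is its number of parameters, up to logarithms. With privacy, the known bounds exceed this number by polynomial factors, even for a single neuron.

The obstacle is precision. On a grid of side $L$ in dimension $d$, a weight may need about $d\log L$ bits, and generic private learners pay for every bit. Learners that avoid this cost fix one coordinate or one unit at a time, and their errors and privacy losses accumulate. Karni and Tsfadia \cite{KT26} have the best bounds of this kind, and they leave the remaining polynomial gap open. We close it for halfspaces and for several classes built from many of them.

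\textbf{Our model.} The domain is $\mathcal X=\{-L,\dots,L\}^d$ with $L\ge 3$. We write $\bar x=(x,1)$, $t_+=\max\{t,0\}$ and $\sign(0)=1$. We consider three classes.
\begin{enumerate}
\item[(i)] \emph{Two-layer ReLU networks}, $x\mapsto\sign\big(w_0+\sum_{u=1}^k v_u\ip{w_u}{\bar x}_+\big)$, with both layers trained.
\item[(ii)] \emph{Boolean functions of $k$ halfspaces}, $x\mapsto B(\sign\ip{w_1}{\bar x},\dots,\sign\ip{w_k}{\bar x})$. Here $B$ is fixed, or is learned from a family of size $\exp(\widetilde O(kd))$. This covers polytopes and decision trees with $k$ linear splits.
\item[(iii)] \emph{$k$-class linear classifiers}, $x\mapsto\arg\max_{u\le k}\ip{w_u}{\bar x}$, with $k\ge2$ and ties going to the smallest index.
\end{enumerate}
An $(\alpha,\beta)$-learner receives i.i.d.\ labeled examples. With probability $1-\beta$, it returns a classifier whose error is within $\alpha$ of the best in the class. It is \emph{proper} if this classifier belongs to the class. The setting is \emph{realizable} if the best error is zero, and \emph{agnostic} in general.

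\begin{definition}
An algorithm $\mathcal A$ is $(\eps,\delta)$-differentially private if $\mathbb P(\mathcal A(S)\in E)\le e^{\eps}\,\mathbb P(\mathcal A(S')\in E)+\delta$ for every event $E$ and all data sets $S,S'$ that differ in one record.
\end{definition}

\subsection{Our contributions}

The previous bounds for these classes are of two kinds. The generic learner for finite classes \cite{KLNRS11} uses $\widetilde O\big(kd^2\log L/(\alpha\eps)\big)$ examples. For class (ii) with a fixed $B$, Theorems 1.3 and 1.4 of \cite{KT26} give
\[
\widetilde O\left(\frac{k^{2.5}d+k^{1.5}d^{2.5}\log^*L}{\alpha\eps}\right)
\]
in the realizable setting. Our main result is linear in both $k$ and $d$.

\begin{theorem}\label{thm:main}
Let $\alpha,\beta,\eps,\delta\in(0,1)$. Each of the classes (i)--(iii) has a proper $(\eps,\delta)$-differentially private $(\alpha,\beta)$-learner that uses
\[
n=\widetilde O\left(\frac{kd\,\big(\log\frac1\delta+\log\log L\big)+\log\frac1\beta}{\alpha\eps}\right)
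\]
examples in the realizable setting. In the agnostic setting, $\widetilde O\big((kd+\log\frac1\beta)/\alpha^2\big)$ further examples suffice.
\end{theorem}

The notation $\widetilde O$ hides factors polylogarithmic in $k$, $d$, $1/\alpha$, $1/\eps$, $\log(1/\beta)$, $\log(1/\delta)$ and $\log\log L$. A standard argument shows that the polynomial dependence on $k,d,\alpha,\eps$ cannot be improved.

\begin{theorem}\label{thm:lower}
Let $d\ge4$, $L\ge k^2$, $\alpha\le\frac1{20}$, $\beta\le\frac14$ and $\delta\le\eps\le1$. Every $(\eps,\delta)$-differentially private realizable $(\alpha,\beta)$-learner for class (i), for class (iii), or for intersections of $k$ halfspaces needs $\Omega(kd/(\alpha\eps))$ examples.
\end{theorem}

We do not settle the dependence on $L$. The known lower bound is of order $\log^*L$ \cite{ALMM19}, so the bound of \cite{KT26} is still smaller when $\log\log L$ exceeds a polynomial in $kd$. The relaxation $\delta>0$ is necessary: pure privacy requires $\Omega(d^2\log L)$ examples for one halfspace \cite{FX15}.

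\subsection{Our approach and techniques}

Our approach resembles the method that Tzamos, Vlatakis-Gkaragkounis and Zadik \cite{TVZ20} used for the median. They call a sample typical if it has many points at every distance from its median, so that no single point matters. They design a density for typical samples. They then extend it to all samples by an infimum over modified data sets, using the Extension Lemma of \cite{BCSZ18}.

In the \textbf{first step} we choose a density for typical inputs. Each record defines a few decision boundaries in parameter space. We weight a parameter vector $w$ by the inverse volume of an ellipsoid that fits between the boundaries near $w$. A tiny cell then gets about as much mass as a large one, and the number of bits enters only through its logarithm. The input is typical at $w$ if no record has much influence on the ellipsoid.

In the \textbf{second step} we extend the density by an infimum over reweightings of the records. A Lipschitz extension to all inputs would give pure privacy, which is impossible with so few examples. Our extension is Lipschitz only where the input is typical, and we prove that the sampled $w$ is atypical with probability at most $\delta$. This is the main work. A union bound over the parameter space would cost another factor $kd$, so we compare each atypical $w$ with the points in a small ellipsoid around it.

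Two further difficulties come from having many units. First, one record can be close to the boundaries of all $k$ units, so a product of $k$ separate densities would lose a factor $k$. We give each record a single weight, shared by all its units. Second, the output boundary of a ReLU network bends whenever a hidden unit changes state. We handle this by smoothing each record at a scale of its own, chosen by a fixed-point rule.

\subsection{Further Related Work}

Coordinate-by-coordinate learners for halfspaces are developed in \cite{BMNS19,KMST20,NTY25,KT26}. Closure of private learning under Boolean composition is studied in \cite{ABMS20,KT26}. Efficient private solvers for linear constraints violate at least quadratically many constraints in the dimension \cite{ENNV25}.

Our learner is an exponential mechanism \cite{MT07} whose base measure depends on the data. The closest precedent is the mechanism of Moran and Yan \cite{MY26}, which charges unstable candidates to $\delta$ by mapping them to better ones. It learns any class with a number of examples nearly linear in the Littlestone dimension. For a single halfspace on the grid, that dimension is already $\Omega(d^2\log L)$ \cite{FX15}.

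Several geometric ingredients are borrowed. Our weights are a block form of $\ell_p$ Lewis weights \cite{Lewis78,CP15}, with $p$ close to zero. Lowering a few rows to cap all leverage scores is an idea from \cite{CLMMPS15}. Our local metric is modeled on the Dikin ellipsoid and its self-concordance \cite{NN94}. We prove the properties we need.

\section{Preliminaries: The Extension Lemma}

\begin{proposition}[{\cite[Proposition 2.1]{BCSZ18}}]
An $(\eps,0)$-differentially private algorithm defined on a set $\mathcal H$ of inputs agrees on $\mathcal H$ with a $(2\eps,0)$-differentially private algorithm defined on all inputs.
\end{proposition}

If the given algorithm has densities $f_{S'}$ and $d_H$ is the Hamming distance, the extension has density proportional to
\begin{equation}\label{eq:ext}
\inf_{S'\in\mathcal H}\ e^{\eps\, d_H(S,S')}f_{S'}(w).
\end{equation}
Our density has a form similar to \eqref{eq:ext}, and our proofs do not depend on the proposition.

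Throughout, $\preceq$ is the positive semidefinite order, $\|\cdot\|$ is the Euclidean norm, and $\clip$ truncates to $[0,1]$. For $R\succ0$, let $\cE(R)=\{h:h^\top R^{-1}h\le1\}$. For $x,y>0$, let $\kl(x\|y)=x\log(x/y)-x+y\ge0$. This function decreases in $y$ and increases in $x$ when $y\le x$. Also, $\kl(ye^t\|y)\ge yt^2/2$ for $t\ge0$.

\section{A Near-Optimal Learner}

The lemmas of this section are proved in the appendix, and Proposition \ref{prop:rare} in Section \ref{sec:rare}.

\subsection{The Model of Optimization}

A \emph{constraint of width $k$} in $\R^D$ has vectors $a_0,\dots,a_k$ of norm at most one and coefficients $c_1,\dots,c_k\in[-1,1]$. Its \emph{gates} are the $k+1$ functions
\[
y_u(w)=\ip{a_u}{w}\quad(1\le u\le k),\qquad g(w)=\ip{a_0}{w}+\sum_{u=1}^k c_u\,y_u(w)_+ .
\]
It also has a loss $\ell(w)\in[0,1]$, which may be any function of whether each gate is positive, negative or zero. For $\gamma\in(0,\frac13]$, the \emph{margin loss} is
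\[
\tilde\ell(w)=\max\Big\{\ell(w),\ \clip\big(2-\gamma^{-1}\min_{\phi}|\phi(w)|\big)\Big\},
\]
where $\phi$ ranges over the gates. So $\tilde\ell\ge\ell$, with equality when every gate has magnitude at least $2\gamma$.

To allow discrete parameters, let $\Pi$ be a finite set. Each record $j\in[n]$ specifies one constraint for each $\pi\in\Pi$. We write $\mathcal L(\pi,w)=\sum_j\tilde\ell_j(\pi,w)$.

\subsection{The Excess Loss}

Let $n\ge2$, and let $C_0$ be a sufficiently large absolute constant. Set
\begin{gather*}
P=\Big\lceil \frac{C_0\,nkD\log(1/\gamma)}{\eps\delta}\Big\rceil,\qquad J=\lceil\log_2n\rceil+1,\qquad s=\frac1{2J},\qquad p=\frac{s^2}{2000\log P},\\
\kappa_0=\frac{\eps p}{30},\qquad \lambda=\frac{\eps s^2}{150},\qquad m_0=\frac D{\kappa_0},\qquad M=n+m_0 .
\end{gather*}
Then $M\le P^3$ and $\log M=O(\log(nD/\eps)+\log\log P)$. The analysis also uses
\[
\xi=P^{-6},\qquad \eta=P^{-16},\qquad b=\tfrac p2\log(D/\eta^2)\le s^2/100 .
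\]

\begin{theorem}\label{thm:erm}
There is an $(\eps,\delta)$-differentially private algorithm whose output $(\pi,w)$ satisfies, with probability at least $1-\beta$,
\[
\mathcal L(\pi,w)\le\min_{\pi^*\in\Pi,\ \|w^*\|\le1}\mathcal L(\pi^*,w^*)+O\left(\frac{D\log^4n\,\log P\,\log M+\log^2n\,\log(|\Pi|/\beta)}{\eps}\right).
\]
\end{theorem}

The width $k$ enters only through $\log P$. Theorem \ref{thm:main} follows by taking $D=O(kd)$; see Appendix \ref{app:learning}.

\subsection{The Algorithm}

We suppress $\pi$ until it is needed.

\paragraph{The local metric} For a constraint and a scale $\tau>0$, define a smoothed gradient of $g$ and a measure on scales by
\[
q(w,\tau)=a_0+\sum_u c_u\clip\Big(\frac12+\frac{y_u(w)}{2\tau}\Big)a_u,\qquad \nu_w(d\tau)=\frac{2\tau\,d\tau}{(g(w)^2+\tau^2)^2}.
\]
Note that $\nu_w([\tau,\infty))=1/(g(w)^2+\tau^2)$. For $\sigma\ge\gamma$, put
\[
G(w,\sigma)=\sum_{u=1}^k\frac{a_ua_u^\top}{y_u(w)^2+\sigma^2}+\int_\sigma^\infty q(w,\tau)q(w,\tau)^\top\,\nu_w(d\tau),\qquad G(w)=G(w,\gamma).
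\]
This matrix is continuous in $(w,\sigma)$, and it decreases to $0$ in the order $\preceq$ as $\sigma$ grows. For $X\succ0$, the function $\sigma\mapsto\tr(XG(w,\sigma))$ is strictly decreasing unless all the $a_u$ vanish. Zero matrices are omitted from all sums below.

\begin{lemma}\label{lem:metric}
There is $A=O(k)$ with the following properties.
\begin{enumerate}
\item[(a)] If $h^\top G(w,\sigma)h\le\xi^2$, then $e^{-A\xi}G(w,\sigma)\preceq G(w+h,\sigma)\preceq e^{A\xi}G(w,\sigma)$. If moreover $\sigma=\gamma$, then $|\tilde\ell(w+h)-\tilde\ell(w)|\le A\xi$.
\item[(b)] For almost every $w$, we have $G(w)\preceq A\sum_\phi \nabla\phi\nabla\phi^\top/(\phi^2+\gamma^2)$, summed over the gates.
\end{enumerate}
\end{lemma}

Write $G_j$ for the matrix of record $j$, and let $\bG(w)=(G_j(w))_{j\le n}$ and $H(w)=\sum_jG_j(w)$.

\paragraph{The typical set} For any family $\bG=(G_j)$ of positive semidefinite matrices and any $Q\succ0$, let
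\[
F(Q;\bG)=\frac1p\Big(m_0(\tr Q)^{p/2}+\sum_j\tr(QG_j)^{p/2}\Big)-\frac12\log\det Q,\qquad \Phi(\bG)=\min_{Q\succ0}F(Q;\bG).
\]
The minimum is attained, since $F\to\infty$ when $Q$ becomes singular or unbounded. A minimizer satisfies
\begin{equation}\label{eq:stat}
Q^{-1}=m_0(\tr Q)^{p/2-1}I+\sum_j\tr(QG_j)^{p/2-1}G_j .
\end{equation}
We call $\theta_j=\tr(QG_j)^{p/2}$ the \emph{weight} of record $j$. The function $\Phi$ is nondecreasing in each $G_j$. Rescaling $Q$ shows that $\Phi(e^{-t}\bG)\ge\Phi(\bG)-Dt/2$ for $t\ge0$.

\begin{lemma}\label{lem:gap}
Let $Q$ satisfy \eqref{eq:stat}, with weights $\theta_j$. For any $\tilde Q\succ0$, put $\tilde\theta_j=\tr(\tilde QG_j)^{p/2}$. Then
\[
F(\tilde Q;\bG)\ge F(Q;\bG)+\frac1p\sum_j\kl(\theta_j\|\tilde\theta_j).
\]
In particular, $Q$ is a minimizer, and the weights depend only on $\bG$.
\end{lemma}

The \emph{typical set} is $\mathcal H=\{\bG:\theta_j\le6\kappa_0\text{ for all }j\}$. On it, each record has a small effect.

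\begin{lemma}\label{lem:restricted}
If $\bG\in\mathcal H$ and $\bG^-$ is obtained by deleting one record, then $\Phi(\bG)\le\Phi(\bG^-)+\eps/4$.
\end{lemma}

\paragraph{The general algorithm} On input $S$, output $(\pi,w)\in\Pi\times\R^D$ with density proportional to
\begin{equation}\label{eq:density}
f_S(\pi,w)=\exp\big(\Phi(\bG(\pi,w))-\lambda\mathcal L(\pi,w)-\|w\|\big).
\end{equation}
To compare this with \eqref{eq:ext}, use the identity $x^{p/2}/p=\min_{t>0}\{tx/2+\psi(t)\}$, where $\psi(t)=(\frac1p-\frac12)t^{-p/(2-p)}$. Minimizing over $Q$ first gives
\[
e^{\Phi(\bG)}=e^{D/2}\inf_{t_0,\dots,t_n>0}\ e^{m_0\psi(t_0)+\sum_{j\ge1}\psi(t_j)}\ \det\Big(m_0t_0I+\sum_{j\ge1}t_jG_j\Big)^{1/2}.
\]
The determinant is the inverse-volume density of a reweighted data set. The exponential is the price of the reweighting, and it takes the place of $e^{\eps d_H}$.

\begin{lemma}\label{lem:accuracy}
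The function $f_S$ is integrable, and a sample from \eqref{eq:density} satisfies the bound of Theorem \ref{thm:erm}.
\end{lemma}

\begin{proposition}\label{prop:rare}
For every data set and every fixed $\pi$,
\[
\int_{\{w:\,\bG(w)\notin\mathcal H\}}f_S(w)\,dw\le P^{-2}\int_{\R^D} f_S(w)\,dw .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:erm}]
It remains to prove privacy. Let $S$ and $S'$ differ in one record, and let $S^-$ be their common part. Define $f_{S^-}$ with the same parameters. Let $U$ and $U'$ be the sets of outputs at which $S$ and $S'$ are atypical.

By monotonicity of $\Phi$, we have $f_{S'}\ge e^{-\lambda}f_{S^-}$ everywhere. By Lemma \ref{lem:restricted}, we have $f_S\le e^{\eps/4}f_{S^-}$ outside $U$. So $f_S\le e^{\eps/4+\lambda}f_{S'}$ outside $U$, and the symmetric inequality holds outside $U'$. Proposition \ref{prop:rare}, summed over $\pi$, now gives $\int f_S\ge e^{-\eps/4-\lambda}(1-P^{-2})\int f_{S'}$. Hence, for every event $E$,
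\[
\mathbb P_S(E)\le \mathbb P_S(U)+\frac{e^{\eps/2+2\lambda}}{1-P^{-2}}\,\mathbb P_{S'}(E)\le\delta+e^\eps\,\mathbb P_{S'}(E).\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

The hard instance for Theorem \ref{thm:lower} gives each unit its own group of $d-2$ points, which it labels without affecting the other groups. Group privacy then forces the learner to see $\Omega(1/\eps)$ copies of most points. The details are in Appendix \ref{app:lower}.

\section{Atypical Outputs Are Rare}\label{sec:rare}

\subsection{Proof outline}

We prove Proposition \ref{prop:rare}, writing $f=f_S$. For each $w$ and each level $\kappa$, we smooth some records until no weight exceeds $\kappa$. This gives a typical instance, together with an ellipsoid on which that instance hardly changes. If $w$ is atypical, we find a level at which $f(w)$ is controlled by the values of $f$ on this ellipsoid. The factor in this comparison has a tiny average, and exchanging the order of integration completes the proof.

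\subsection{The nearby typical instance}

For $X\succ0$, let $\sigma_j(w,X)$ be the least $\sigma\ge\gamma$ with $\tr(XG_j(w,\sigma))\le1$. Put $\hat G_j(w,X)=G_j(w,\sigma_j(w,X))$. This matrix is continuous and nonincreasing in $X$, and
\[
\tr(X\hat G_j(w,X))=\min\{1,\tr(XG_j(w))\}.
\]
For $\kappa\in[\kappa_0,e\kappa_0]$, define
\[
\Psi_{w,\kappa}(X)=\frac1\kappa\Big(m_0(\tr X)^{p/2-1}I+\sum_j\min\{1,\tr(XG_j(w))\}^{p/2-1}\hat G_j(w,X)\Big)^{-1}.
\]
The map $\Psi_{w,\kappa}$ is continuous and order preserving. We use the grid of levels $\kappa_t=\kappa_0e^{t\zeta}$, where $\zeta=s/(2P^3)$ and $0\le t\le4JP^3$. The grid has at most $P^4$ points and ends at $e\kappa_0$. Also $\zeta\ge P^{-4}\ge2A\xi$.

\begin{lemma}\label{lem:fixed}
The map $\Psi_{w,\kappa}$ has a fixed point $R(w,\kappa)$ with the following properties.
\begin{enumerate}
\item[(a)] Every $X\succ0$ with $X\preceq\Psi_{w,\kappa}(X)$ satisfies $X\preceq R(w,\kappa)$.
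\item[(b)] $e^{-P^2}I\preceq R(w,\kappa)\preceq I$, and $R(w,\kappa)$ is nonincreasing in $\kappa$.
\item[(c)] If $t\ge1$ and $h\in\xi\,\cE(R(w,\kappa_t))$, then $R(w+h,\kappa_{t-1})\succeq R(w,\kappa_t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi=\Psi_{w,\kappa}$. Since $\kappa m_0\ge D$, we have $\Psi(X)\preceq D^{-1}(\tr X)^{1-p/2}I$. This gives $\Psi(I)\preceq I$, so the iterates $\Psi^i(I)$ decrease. It also shows that $X\preceq\Psi(X)$ implies $\tr X\le1$. Such an $X$ therefore lies below $I$, and hence below every iterate.

The traces of $I$ and of each $G_j(w)$ are at most $\Gamma=P^2/\gamma^2$. For $r=\Gamma^{-1}M^{-2/p}$, we get
\[
\Psi(rI)^{-1}\preceq\kappa M(r\Gamma)^{p/2}r^{-1}I\preceq r^{-1}I .
\]
So the iterates stay above $rI$, and $r\ge e^{-P^2}$. Their limit $R(w,\kappa)$ is a fixed point, is measurable in $w$, and satisfies (a). If $\kappa'\ge\kappa$, then $R(w,\kappa')\preceq\Psi_{w,\kappa}(R(w,\kappa'))$. Now (a) completes the proof of (b).

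For (c), put $X=R(w,\kappa_t)$, $X'=e^{A\xi}X$, $w'=w+h$ and $\sigma_j=\sigma_j(w,X)$. Since $hh^\top\preceq\xi^2X$, we have $h^\top G_j(w,\sigma_j)h\le\xi^2$. Lemma \ref{lem:metric}(a) then gives
\[
\tr(X'G_j(w'))\ge\tr(X'G_j(w',\sigma_j))\ge\min\{1,\tr(XG_j(w))\}.
\]
If $\sigma_j>\gamma$, the right side equals one. So $\sigma_j(w',X')\ge\sigma_j$ in all cases, and therefore $\hat G_j(w',X')\preceq e^{A\xi}\hat G_j(w,X)$. Comparing term by term,
\[
\Psi_{w',\kappa_{t-1}}(X')^{-1}\preceq e^{A\xi-\zeta}\,\Psi_{w,\kappa_t}(X)^{-1}=e^{A\xi-\zeta}X^{-1}\preceq (X')^{-1}.
\]
By (a), $X\preceq X'\preceq R(w',\kappa_{t-1})$.
\end{proof}

Fix $w$ and $\kappa$, and let $R=R(w,\kappa)$. Define
\[
\bG^\kappa=(\hat G_j(w,R))_j,\qquad \cC(\kappa)=\{j:\tr(RG_j(w))>1\}.
\]
The family $\bG^\kappa$ lies below $\bG(w)$ and agrees with it outside $\cC(\kappa)$. The set $\cC(\kappa)$ shrinks as $\kappa$ grows. The fixed-point equation says that $\kappa^{2/p}R$ satisfies \eqref{eq:stat} for $\bG^\kappa$. So every weight of $\bG^\kappa$ is at most $\kappa$, with equality on $\cC(\kappa)$. In particular, $\bG^\kappa\in\mathcal H$.

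\begin{lemma}\label{lem:shrink}
Let $\bG'$ agree with $\bG^\kappa$ outside $\cC=\cC(\kappa)$. Let $\theta'_j$ be its weights, and put $H'=\sum_{j\in\cC}G'_j$. Then
\[
\Phi(\bG')+\frac1p\sum_{j:\,\theta'_j\ge\kappa e^b}\kl(\theta'_j\|\kappa e^b)\le\Phi(\bG^\kappa)+\frac{\kappa|\cC|(e^b-1)}p+\frac12\log\det(I+\eta^2RH').
\]
\end{lemma}

\begin{proof}
Let $\tilde Q=\kappa^{2/p}(R^{-1}+\eta^2H')^{-1}$ and $\tilde\theta_j=\tr(\tilde QG'_j)^{p/2}$. Since $\tilde Q\preceq\kappa^{2/p}R$, the terms of $F$ outside $\cC$, including the $m_0$ term, are no larger at $\tilde Q$ than at $\kappa^{2/p}R$. For $j\in\cC$, we have $\eta^2G'_j\preceq R^{-1}+\eta^2H'$, and so $\tilde\theta_j\le\kappa(D/\eta^2)^{p/2}=\kappa e^b$. Thus $F(\tilde Q;\bG')$ is at most the right side, and $\tilde\theta_j\le\kappa e^b$ for every $j$. By Lemma \ref{lem:gap}, $F(\tilde Q;\bG')$ is at least the left side.
\end{proof}

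\subsection{The local comparison}

Define $\Delta(w,R)=\det(I+3\eta^2RH(w))^{1/2}$. It is nondecreasing in $R$.

\begin{lemma}\label{lem:compare}
Suppose that $\bG(w)\notin\mathcal H$. There is a grid index $t\ge2$ such that $R=R(w,\kappa_t)$ satisfies
\begin{enumerate}
\item[(a)] $\det R(w,\kappa_{t-2})\le e\det R$, and
\item[(b)] $f(w)\le\frac{31e}{\eps}\,(\Delta(w,R)-1)\,f(w')$ for every $w'\in w+\xi\,\cE(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: choosing two levels.} Some record $z$ has weight $\theta_z>6\kappa_0$. So $\bG(w)\ne\bG^{e\kappa_0}$, and $\cC(e\kappa_0)$ is nonempty. The sets $\cC(\kappa_0e^{2si})$ for $0\le i\le J$ are therefore nested and nonempty. Since $2^J>n$, there is an $i<J$ with
\[
|\cC(\kappa_0e^{2si})|\le2\,|\cC(\kappa_0e^{2s(i+1)})| .
\]
Let $\kappa'=\kappa_0e^{2s(i+1)}$. The interval $[\kappa_0e^{2si},\kappa_0e^{2si+s}]$ consists of $P^3$ double steps of the grid. By Lemma \ref{lem:fixed}(b), $\log\det R(w,\cdot)$ falls by at most $DP^2\le P^3$ in total. So it falls by at most one along some double step, from $\kappa_{t-2}$ to $\kappa_t$. This proves (a).

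Put $\kappa=\kappa_t$, $\cC=\cC(\kappa)$, $\cC'=\cC(\kappa')$ and $R'=R(w,\kappa')$. Then
\[
e^s\le\kappa'/\kappa\le e,\qquad \cC'\subseteq\cC,\qquad |\cC|\le2|\cC'|,\qquad R'\preceq R .
\]

\emph{Step 2: undoing the smoothing.} Write $H=H(w)$. First apply Lemma \ref{lem:shrink} at level $\kappa$ to $\bG^{\kappa'}$. Its weights on $\cC'$ equal $\kappa'$, and $\kl(\kappa'\|\kappa e^b)\ge\kappa(s-b)^2/2\ge0.49\,\kappa s^2$. With $H'=\sum_{j\in\cC}G_j^{\kappa'}$, we get
\[
\Phi(\bG^{\kappa'})+\frac{0.49\,\kappa s^2|\cC'|}p\le\Phi(\bG^\kappa)+\frac{\kappa|\cC|(e^b-1)}p+\frac12\log\det(I+\eta^2RH').
\]
Next apply it at level $\kappa'$ to $\bG(w)$. Here $\kappa'e^b\le3\kappa_0$, so record $z$ contributes at least $\kl(6\kappa_0\|3\kappa_0)/p\ge\kappa_0/p=\eps/30$. Hence
\[
\Phi(\bG(w))+\frac\eps{30}\le\Phi(\bG^{\kappa'})+\frac{\kappa'|\cC'|(e^b-1)}p+\frac12\log\det(I+\eta^2R'H).
\]
The two terms containing $e^b-1$ sum to at most $0.05\,\kappa s^2|\cC'|/p$. What remains of the gain in the first inequality is $0.44\,\kappa s^2|\cC'|/p\ge\lambda|\cC|$.

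To combine the determinants, let $Y=R^{-1}+\eta^2H'$. Each $G_j^{\kappa'}$ is below $(R')^{-1}$, so $Y\preceq(1+n\eta^2)(R')^{-1}$ and $R'\preceq2Y^{-1}$. Using also $H'\preceq H$,
\[
\det(I+\eta^2RH')\det(I+\eta^2R'H)\le\det R\cdot\det Y\cdot\frac{\det(Y+2\eta^2H)}{\det Y}\le\Delta^2,
\]
where $\Delta=\Delta(w,R)$. Adding the two inequalities gives
\begin{equation}\label{eq:key}
\Phi(\bG(w))+\frac\eps{30}+\lambda|\cC|\le\Phi(\bG^\kappa)+\log\Delta .
\end{equation}
Since $\Phi(\bG(w))\ge\Phi(\bG^\kappa)$, it follows that $\Delta\ge e^{\eps/30}$. Therefore $\Delta\le\frac{31}\eps(\Delta-1)$.

\emph{Step 3: moving inside the ellipsoid.} Let $w'=w+h$ with $h\in\xi\,\cE(R)$, and let $\sigma_j=\sigma_j(w,R)$. Then $h^\top G_j^\kappa h\le\xi^2$ for every $j$. Lemma \ref{lem:metric}(a) gives
\[
G_j(w')\succeq G_j(w',\sigma_j)\succeq e^{-A\xi}G_j^\kappa,
\]
so $\Phi(\bG(w'))\ge\Phi(\bG^\kappa)-DA\xi/2$. Records outside $\cC$ have $\sigma_j=\gamma$, so the same lemma gives $\mathcal L(w')\le\mathcal L(w)+|\cC|+nA\xi$. Finally, $\|h\|\le\xi$. Combining these with \eqref{eq:key},
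\[
f(w')\ge e^{-1}\exp\big(\Phi(\bG^\kappa)-\lambda|\cC|-\lambda\mathcal L(w)-\|w\|\big)\ge\frac{f(w)}{e\Delta}.
\]
Together with $\Delta\le\frac{31}\eps(\Delta-1)$, this proves (b).
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{lem:integrals}
\begin{enumerate}
\item[(a)] Let $0\prec R\preceq I$ and $w'\in\R^D$. If $w$ is uniform in $w'+\xi\,\cE(R)$, then $\mathbb E[\Delta(w,R)-1]\le2\eta P^9$.
\item[(b)] $\int\det(I+H(w))^{1/2}e^{-\|w\|}\,dw\le P^{O(D)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts. First, by the Cauchy--Binet formula, $\det(I+VV^\top)^{1/2}$ is at most the sum of the absolute values of all square minors of $V$. The empty minor counts as one.

Second, restrict any $c$ gates $\phi_1,\dots,\phi_c$ to an affine slice with coordinates $x\in\R^c$. At most $ck$ hyperplanes cut the slice into at most $(ek)^c$ regions on which all these gates are affine. Changing variables on each region gives, for nonnegative functions $\rho_i$,
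\begin{equation}\label{eq:slice}
\int\Big|\det\frac{\partial(\phi_1,\dots,\phi_c)}{\partial x}\Big|\prod_{i}\rho_i(\phi_i)\,dx\le(ek)^c\prod_i\int_\R\rho_i .
\end{equation}

(a) Write $w=w'+\xi R^{1/2}x$, with $x$ uniform in the unit ball. By Lemma \ref{lem:metric}(b), $\Delta(w,R)^2\le\det(I+VV^\top)$. Here $V$ has one column $\sqrt{3A}\,(\eta/\xi)\,\nabla_x\phi/\sqrt{\phi^2+\gamma^2}$ for each of the $n(k+1)$ gates. It has at most $(n(k+1)D)^c$ minors of order $c$.

Fix one such minor, and integrate first over its $c$ coordinates. On the ellipsoid, each gate ranges over an interval of length at most $2(k+1)\xi\le2$. The integral of $(t^2+\gamma^2)^{-1/2}$ over such an interval is at most $2\log(3/\gamma)$. The other coordinates range over the unit ball of $\R^{D-c}$, whose volume is at most $D^c$ times that of the unit ball of $\R^D$. So \eqref{eq:slice} gives $\mathbb E[\Delta-1]\le\sum_{c\ge1}\varrho^c$, where
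\[
\varrho=\sqrt{3A}\,\frac\eta\xi\cdot n(k+1)D\cdot ek\cdot2\log\frac3\gamma\cdot D\le\eta P^9\le\frac12 .
\]

(b) Expand in the same way, now with columns $\sqrt A\,\nabla\phi/\sqrt{\phi^2+\gamma^2}$. Every gate satisfies $|\phi(w)|\le(k+1)\|w\|$. So for a minor with gates $\phi_1,\dots,\phi_c$ and coordinate set $K$,
\[
e^{-\|w\|}\le\prod_{i\notin K}e^{-|w_i|/D}\ \prod_{i=1}^c e^{-|\phi_i(w)|/((k+1)D)} .
\]
By \eqref{eq:slice}, this minor contributes at most $(2D)^{D-c}\big[\sqrt A\,ek\,(2\log\frac3\gamma+2(k+1)D)\big]^c=P^{O(D)}$. There are $P^{O(D)}$ minors.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rare}]
Let $U_t$ be the set of atypical $w$ for which $t$ satisfies the conclusion of Lemma \ref{lem:compare}. Take $w\in U_t$ and $R=R(w,\kappa_t)$. For $w'\in w+\xi\,\cE(R)$, put $R^*(w')=R(w',\kappa_{t-1})$.

Lemma \ref{lem:fixed}(c) gives $R\preceq R^*(w')$, so $w\in w'+\xi\,\cE(R^*(w'))$. Applying the same lemma from $w'$ back to $w$ gives $R^*(w')\preceq R(w,\kappa_{t-2})$. By Lemma \ref{lem:compare}(a), the volume of $\cE(R^*(w'))$ is then at most $\sqrt e$ times that of $\cE(R)$.

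Average Lemma \ref{lem:compare}(b) over $w'$, integrate over $w\in U_t$, and exchange the integrals. Since $R^*(w')$ does not depend on $w$, Lemma \ref{lem:integrals}(a) applies:
\[
\int_{U_t}f\le\frac{31e^{3/2}}\eps\int f(w')\ \mathop{\mathbb E}_{w\in w'+\xi\cE(R^*(w'))}\big[\Delta(w,R^*(w'))-1\big]\,dw'\le\eta P^{10}\int f .
\]
There are at most $P^4$ values of $t$, and $\eta P^{14}=P^{-2}$.
\end{proof}

\appendix
\section{Proofs for Section 3: The Near-Optimal Learner}

\subsection{Proof of Lemma \ref{lem:metric}}

(a) Primes denote values at $w+h$. The hypothesis gives
\begin{equation}\label{eq:dy}
|y_u'-y_u|\le\xi\sqrt{y_u^2+\sigma^2}\qquad\text{for every }u.
\end{equation}
So each denominator $y_u^2+\sigma^2$ changes by a factor $1\pm O(\xi)$.

Let $\hat g=\sqrt{g^2+\sigma^2}$. Since $\nu_w([\hat g,2\hat g])\ge0.3/\hat g^2$, some $\tau\in[\hat g,2\hat g]$ has $|\ip{q(w,\tau)}h|\le2\xi\hat g$. Compare $g'-g$ with $\ip{q(w,\tau)}h$ one unit at a time. If $|y_u|\ge\tau$, then $y_u$ keeps its sign by \eqref{eq:dy}, and the two contributions agree. Otherwise they differ by at most $|y_u'-y_u|\le3\xi\hat g$. Thus
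\begin{equation}\label{eq:dg}
|g'-g|\le(3k+2)\,\xi\sqrt{g^2+\sigma^2}.
\end{equation}
It follows that the densities of $\nu_w$ and $\nu_{w+h}$ on $[\sigma,\infty)$ differ by a factor $1\pm O(k\xi)$.

Now let $\tau\ge\sigma$. By \eqref{eq:dy}, the coefficient of $a_u$ in $q(\cdot,\tau)$ is unchanged if $|y_u|\ge2\tau$, and otherwise changes by at most $2\xi$. Recall that $\nu_w([\tau,\infty))\le\tau^{-2}$. For any $x\in\R^D$, the norm of $\tau\mapsto\ip{q'-q}x$ in $L^2([\sigma,\infty),\nu_w)$ is therefore at most
\[
2\xi\sum_u\frac{|\ip{a_u}x|}{\max\{\sigma,|y_u|/2\}}\le2\xi\sqrt{5k}\,\big(x^\top G(w,\sigma)x\big)^{1/2}.
\]
The triangle inequality now gives $x^\top G(w+h,\sigma)x=(1\pm O(k\xi))\,x^\top G(w,\sigma)x$.

Suppose $\sigma=\gamma$. By \eqref{eq:dy} and \eqref{eq:dg}, each gate $\phi$ changes by $O(k\xi)(|\phi|+\gamma)$. So the clipped term in $\tilde\ell$ changes by $O(k\xi)$. If some gate changes sign or vanishes at either point, its magnitude is below $\gamma$ at both, and $\tilde\ell=1$ at both. Otherwise $\ell$ is unchanged.

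(b) For almost every $w$, the vector $q(w,\tau)-\nabla g(w)$ is a combination of those $a_u$ with $|y_u|<\tau$, with coefficients in $[-1,1]$. So the norm of $\ip qx$ in $L^2([\gamma,\infty),\nu_w)$ is at most
\[
\frac{|\ip{\nabla g}x|}{\sqrt{g^2+\gamma^2}}+\sum_u\frac{|\ip{a_u}x|}{\max\{\gamma,|y_u|\}} .
\]
Square this bound and apply the Cauchy--Schwarz inequality. \qed

\subsection{Proof of Lemma \ref{lem:gap}}

Treat the $m_0$ term as a record $G_0=I$ of multiplicity $m_0$, and include it in the sums below. Let $\rho_j=Q^{1/2}G_jQ^{1/2}/\tr(QG_j)$ and $Z=Q^{-1/2}\tilde QQ^{-1/2}$. Each $\rho_j$ is positive semidefinite with trace one, and \eqref{eq:stat} says that $\sum_j\theta_j\rho_j=I$. Also $\tilde\theta_j/\theta_j=\tr(Z\rho_j)^{p/2}$. Hence
\[
F(\tilde Q;\bG)-F(Q;\bG)-\frac1p\sum_j\kl(\theta_j\|\tilde\theta_j)=\frac12\Big(\sum_j\theta_j\log\tr(Z\rho_j)-\tr\log Z\Big).
\]
Jensen's inequality in an eigenbasis of $Z$ gives $\log\tr(Z\rho_j)\ge\tr(\rho_j\log Z)$. So the right side is nonnegative. Finally, drop the nonnegative $\kl$ term with $j=0$. \qed

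\subsection{Proof of Lemma \ref{lem:restricted}}

Let $z$ be the deleted record. Let $Q$ and $Q^-$ be minimizers for $\bG$ and $\bG^-$. Let $T(X)$ be the inverse of the right side of \eqref{eq:stat} for $\bG^-$, evaluated at $X$. The map $T$ is order preserving and homogeneous of degree $1-p/2$, and $T(Q^-)=Q^-$. Since $G_z\preceq\tr(QG_z)Q^{-1}$, we have $T(Q)\preceq Q/(1-\theta_z)$.

Let $\mu$ be the least number with $Q^-\preceq\mu Q$. Then $Q^-\preceq T(\mu Q)\preceq\mu^{1-p/2}Q/(1-\theta_z)$, so $\mu^{p/2}\le1/(1-\theta_z)$. Since $\theta_z\le\eps p/5$,
\[
\Phi(\bG)\le F(Q^-;\bG)=\Phi(\bG^-)+\frac{\tr(Q^-G_z)^{p/2}}p\le\Phi(\bG^-)+\frac{\theta_z}{p(1-\theta_z)}\le\Phi(\bG^-)+\frac\eps4 .\qed
\]

\subsection{Proof of Lemma \ref{lem:accuracy}}

Let $H=\sum_jG_j$. We first show that
\begin{equation}\label{eq:sandwich}
\Big|\Phi(\bG)-\frac12\log\det(I+H)\Big|\le\frac{3D\log M}p .
\end{equation}
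For the upper bound on $\Phi$, evaluate $F$ at $D^{-1}M^{-2/p}(I+H)^{-1}$. Each trace is then at most $M^{-2/p}$, so the first part of $F$ is at most $1/p$. For the lower bound, let $Q$ be a minimizer and put $\theta_0=(\tr Q)^{p/2}$. Multiplying \eqref{eq:stat} by $Q$ and taking traces gives $m_0\theta_0+\sum_{j\ge1}\theta_j=D$. So every weight is at most $D$, and
\[
Q^{-1}=m_0\theta_0^{1-2/p}I+\sum_{j\ge1}\theta_j^{1-2/p}G_j\succeq D^{-2/p}(I+H).
\]
Since $\Phi\ge-\frac12\log\det Q$ and $D\le M$, this proves \eqref{eq:sandwich}.

Put $W=D\log M/p$, and note that $D\log P\le W$. By \eqref{eq:sandwich} and Lemma \ref{lem:integrals}(b), $f_S$ is integrable. Moreover, for any $t$, its mass on $\{\mathcal L\ge t\}$ is at most $|\Pi|\,e^{O(W)-\lambda t}$.

Let $(\pi^*,w^*)$ attain the minimum $\mathcal L^*$ in Theorem \ref{thm:erm}. Consider the points $w^*+h$ with $h^\top(I+H(w^*))h\le\xi^2$. They form a set of volume at least $(\xi/D)^D\det(I+H(w^*))^{-1/2}$. On this set, Lemma \ref{lem:metric}(a) gives $H\succeq e^{-A\xi}H(w^*)$ and $\mathcal L\le\mathcal L^*+1$, and the norm is at most $2$. By \eqref{eq:sandwich}, the total mass is at least $e^{-O(W)-\lambda\mathcal L^*}$.

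So with probability at least $1-\beta$, we have $\mathcal L\le\mathcal L^*+\big(O(W)+\log(|\Pi|/\beta)\big)/\lambda$. Substitute $1/p=O(\log^2n\log P)$ and $1/\lambda=O(\log^2n/\eps)$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{app:learning}

\emph{Encoding.} In each case, $w\in\R^D$ collects the real parameters, with $D\le k(d+1)+1$. The loss $\ell$ is the classification error. All gates below are divided by $2DL$, so that the vectors $a_u$ have norm at most one.

For class (i), absorb $|v_u|$ into $w_u$ and let $\Pi=\{\pm1\}^k$ hold the signs $v_u$. The gates are $y_u=\ip{w_u}{\bar x}$ and $g=w_0+\sum_uv_u(y_u)_+$. For class (ii), $\Pi$ is the family of Boolean functions and $y_u=\ip{w_u}{\bar x}$. For class (iii), $\Pi$ is a single point, and an example with label $i$ has the gates $\ip{w_i-w_u}{\bar x}$ for $u\ne i$. In the last two cases, let $g$ repeat the first gate.

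\emph{Margin.} Take an empirical risk minimizer. We perturb its biases so that no gate vanishes on the sample and no prediction changes. In class (i), raise $w_0$ slightly, and then move the hidden biases by much less. In class (ii), raise all biases slightly. In class (iii), raise them by small amounts that decrease with the index.

The resulting sign pattern is a feasible system $Ew>0$, where $E$ is an integer matrix with entries at most $L$ in absolute value. So $Ew\ge\mathbf 1$ is feasible too. A minimal face of this polyhedron contains a point whose nonzero coordinates solve a nonsingular square subsystem. By Cramer's rule, that point has norm at most $(DL)^{D+1}$. After normalizing it to the unit ball, every gate has magnitude at least $2\gamma$, where $\gamma=(2DL)^{-D-3}$.

Hence the minimum in Theorem \ref{thm:erm} is at most the least number of mistakes in the class. For this $\gamma$, we have $\log P=O(\log(nkd/(\eps\delta))+\log\log L)$. Since $\ell\le\tilde\ell$, the stated value of $n$ makes the excess empirical error at most $\alpha/2$ with probability $1-\beta/2$.

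\emph{Generalization.} On $m$ examples, the gates $y_u$ have at most $(2mk+1)^D$ sign patterns. Given one of them, the gates $g$ are linear and have at most $(2m+1)^D$ patterns. So the error sets of the class have VC dimension $V=O(D\log(kD)+\log|\Pi|)=\widetilde O(kd)$.

We now use the standard uniform convergence bounds \cite{AB99}, which hold with probability $1-\beta/2$. With $O((V\log\frac1\alpha+\log\frac1\beta)/\alpha)$ examples, every classifier of empirical error at most $\alpha/2$ has true error at most $\alpha$. With $O((V+\log\frac1\beta)/\alpha^2)$ examples, all empirical errors are within $\alpha/4$ of the true ones. These give the realizable and agnostic claims. \qed

\section{Proof for Section 3.4: Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider the points $x_{i,j}=(i,i^2,e_j)\in\mathcal X$ for $i\in[k]$ and $j\in[d-2]$, where $e_j$ is a standard basis vector. Given signs $\omega_{i,j}$, define the affine functions
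\[
\phi_i(x)=-2\,(x_2-2ix_1+i^2)+\sum_j\omega_{i,j}x_{2+j}.
\]
Then $\phi_i(x_{i',j})=-2(i-i')^2+\omega_{i,j}$. This is a nonzero integer, and it is positive exactly when $i=i'$ and $\omega_{i,j}=1$. So the networks $\sum_i(\phi_i)_+-\frac12$ shatter these points, and so do the polytopes $\bigcap_i\{\phi_i\le0\}$. For class (iii), use the scores $\phi_1,\dots,\phi_{k-1},0$. Each point with $i<k$ can then independently receive label $i$ or label $k$.

In every case we have $V+1$ points, with $V=\Omega(kd)$, each with two freely chosen labels. Put mass $1-20\alpha$ on one point and $20\alpha/V$ on each of the others. Choose the labels independently and uniformly, and suppose that $n\le V/(2000\alpha\eps)$.

Fix one of the $V$ light points. By Markov's inequality, it appears at most $1/(10\eps)$ times with probability at least $0.9$. Condition on such an unlabeled sample and on all the other labels. Let $e_1$ and $e_2$ be the probabilities of misclassifying the point under its two labels. Group privacy gives $1-e_1\le1.11\,e_2+0.12$, so $(e_1+e_2)/2\ge0.39$.

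The expected misclassified mass on the light points is therefore at least $20\alpha\cdot0.9\cdot0.39>7\alpha$. For an $(\alpha,\beta)$-learner it is at most $\alpha+20\alpha\beta\le6\alpha$, a contradiction.
\end{proof}

\end{document}
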